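\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,framed}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{result}{\begin{framed}\begin{mresult}}{\end{mresult}\end{framed}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Prices}{\textup{\textsc{Prices}}}
\newcommand{\PC}{\textup{\textsc{Pure-Circuit}}}
\newcommand{\nA}{\mathsf{A}}
\newcommand{\nP}{\mathsf{P}}
\newcommand{\nK}{\mathsf{K}}
\newcommand{\nD}{\mathsf{D}}

\title{The Computational Threshold\\ for Pricing Multiple Externalities}
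\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regulator sets one price per externality in a traffic network and wants an equilibrium that exceeds given feasible budgets by as small a factor as possible.
For polynomial externalities of degree~$d$, Griesbach, Harks, Klimm, Markl, and Warode showed that the best factor is the price of anarchy, which is $4/3$ for $d=1$ and $\Theta(d/\log d)$ for large~$d$.
Their convex program attains the factor $d+1$, and they asked whether the smaller factor can be attained constructively for multiple externalities.
We show that $d+1$ is the exact computational threshold: for every constant factor below it, finding prices is PPAD-hard.
This holds for separable, commodity-independent costs, where equilibria for given prices are easy to compute.
More generally, for externalities built from constants and any continuous nondecreasing function~$f$, the threshold is $\sup_s sf(s)/\int_0^s f$.
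We also determine the lower-order term almost exactly.
For $n$ polynomial externalities, a monotone variational inequality yields the factor $(d+1)(1-\Omega(1/\log n))$ in polynomial time.
The exponent of $\log n$ is optimal unless PPAD has quasi-polynomial algorithms.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}\label{sec:intro}

Road traffic is subject to several limits at once, for instance on greenhouse gases and on local pollutants in different districts.
A natural instrument is to charge one price per unit of each such externality.
Drivers then choose routes that minimize travel time plus charges, and the regulator hopes that the resulting Wardrop equilibrium stays within all budgets.

Griesbach, Harks, Klimm, Markl, and Warode~\cite{GHKMW} showed that suitable prices exist for every feasible budget if the externality of a vehicle does not depend on the traffic load.
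If it does, the budgets may have to be relaxed.
Let $J$ be the set of externality classes, and suppose that the externalities are polynomials in the edge loads with nonnegative coefficients and degree at most~$d$.
Write
\[
  \beta(d)\coloneqq\frac{d}{(d+1)^{(d+1)/d}},
  \qquad
  \rho_d\coloneqq\frac{1}{1-\beta(d)},
\]
so that $\rho_d$ is the price of anarchy of this function class.
For strictly feasible budgets, the following is proved in~\cite[Corollary~4.3 and Theorem~4.2]{GHKMW}.
Prices exist for the budgets scaled by~$\rho_d$, by a fixed-point argument.
A convex program yields prices for the factor~$d+1$, and an explicit formula yields prices for the factor~$|J|\rho_d$.
Whether convex optimization can reach $\rho_d$ for multiple externalities is left open in~\cite[Section~4.2]{GHKMW}.

We address three questions.
\begin{enumerate}
  \item What is the smallest constant factor for which prices can be computed efficiently?
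  \item What is this factor for externalities that are not polynomials?
  \item How much can be gained if the factor may depend on~$|J|$?
\end{enumerate}

\subsection{Our contribution}

\paragraph{The threshold.}
For a continuous nondecreasing function $f\colon\R_{\geq0}\to\R_{\geq0}$ that is not identically zero, let
\[
  \gamma(f)\coloneqq\sup_{s>0,\ f(s)>0}\ \frac{s\,f(s)}{\int_0^s f(t)\,\mathrm{d}t}.
\]
If every edge function is a constant or a multiple of~$f$, the convex program of~\cite{GHKMW} attains the factor~$\gamma(f)$.
We show that this is optimal for every~$f$.

\begin{result}
For every such $f$ and every constant $1\leq\rho<\gamma(f)$, it is PPAD-hard to find prices implementing a strictly feasible budget scaled by~$\rho$ (Theorem~\ref{thm:general}).
In particular, every constant factor below $d+1$ is PPAD-hard for polynomials of degree $d\geq1$ (Corollary~\ref{cor:poly}).
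\end{result}

For affine externalities, prices thus exist for the factor $4/3$, but it is hard to find them even for the factor~$1.99$.
Unless PPAD has polynomial-time algorithms, no convex program that can be set up and solved in polynomial time reaches~$\rho_d$.
Under the same assumption, the loss of $|J|$ in the explicit construction of~\cite{GHKMW} cannot be replaced by any absolute constant, because $(d+1)/\rho_d\sim\ln d$.
The hardness persists if a flow respecting the budgets is given, if only the prices have to be output, and if approximate equilibria are accepted.

The main difficulty is the large slack.
In the instances we construct, the price-weighted average of the externalities stays within the price of anarchy at \emph{all} prices, so a large violation has to be concentrated on classes of small total price.
We place the classes at the leaves of a tree and put a copy of a PPAD-hard circuit at every inner node.
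A copy that is not solved by the prices pushes a little additional load onto one of its subtrees.
These increments add up along a path from the root to a leaf.
Section~\ref{sec:nonsep} carries this out with nonseparable externalities, and Section~\ref{sec:sep} converts the result into an ordinary separable network.

\paragraph{The dependence on the number of externalities.}
The threshold can be undercut by an amount that vanishes slowly as $|J|$ grows.

\begin{result}
Fix a degree $d\geq1$.
\begin{enumerate}
  \item Prices for the factor $(d+1)\bigl(1-\frac{1}{5\ln|J|+20}\bigr)$ can be computed in polynomial time (Theorem~\ref{thm:algorithm}).
  \item For no $\alpha\in(0,1)$ is this possible for the factor $(d+1)\bigl(1-(\ln|J|)^{-\alpha}\bigr)$, unless PPAD has quasi-polynomial algorithms (Theorem~\ref{thm:fine}).
\end{enumerate}
\end{result}

The algorithm, given in Section~\ref{sec:poly}, lets the price of a class depend on the flow through a mixture of its potential and its total externality.
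The resulting cost map is in general not a gradient, but it is still monotone.

\subsection{Related work}

The model, the existence theorem, and the two constructive bounds above are due to Griesbach et al.~\cite{GHKMW}, whose paper is the closest to ours.
It builds on work on tolls for heterogeneous users, such as that of Fleischer, Jain, and Mahdian~\cite{FJM} and Karakostas and Kolliopoulos~\cite{KK}.
Griesbach et al.\ also prove a PPAD-hardness result.
It concerns nonseparable travel times, for which computing an equilibrium is already hard without any budgets.
In our instances, equilibria minimize the convex potential of Beckmann, McGuire, and Winsten~\cite{BMW}, and only the choice of prices is hard.

Roughgarden and Tardos~\cite{RT} used the ratio $\gamma(f)$ as an upper bound on the price of anarchy.
The tight bound $\rho_d$ is due to Roughgarden~\cite{R03}; see also Correa, Schulz, and Stier-Moses~\cite{CSS}.
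Our result shows that the weaker potential bound is the exact answer to a computational question.

Choosing prices amounts to choosing weights for several convex objectives so that a minimizer of the weighted sum satisfies side constraints.
Problems of this kind arise for Pareto-optimal and envy-free lotteries, where Caragiannis, Hansen, and Rathi~\cite{CHR} proved membership in PPAD and Tr\"obst and Vazirani~\cite{TV} proved hardness.
We reduce from the \PC{} problem of Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM}.
Gao, Roghani, Rubinstein, and Saberi~\cite{GRRS} used a different recursive construction to show that a strongly relaxed Sperner problem remains hard.

To prevent commodities from using each other's routes, we use lattice directions in convex position.
This idea goes back to Behrend~\cite{Beh} and was used by Hesse~\cite{Hesse} to build graphs with unique paths.
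Prices that grow steeply with resource usage are standard in fractional packing~\cite{PST}.
To solve monotone variational inequalities, we use the algorithm of Anagnostides, Farina, Sandholm, and Zhang~\cite{AFSZ}.

\section{The model}\label{sec:model}

We use the separable case of the model in~\cite{GHKMW}.
An instance consists of a directed graph with edge set~$E$, finitely many commodities, and a finite set $J$ of externality classes.
Each commodity has a source, a sink, and a positive demand.
A \emph{feasible flow} $x$ routes every demand along simple paths, and $x_e$ is the total load of edge~$e$.
Each edge has a travel time function $\tau_e$ and externality functions $g_{e,j}$ for $j\in J$.
These are continuous, nonnegative, and nondecreasing functions of~$x_e$.
The \emph{total externality} and the \emph{potential} of class $j$ are
\[
  G_j(x)\coloneqq\sum_{e\in E}x_e\,g_{e,j}(x_e),
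  \qquad
  \Psi_j(x)\coloneqq\sum_{e\in E}\int_0^{x_e}g_{e,j}(t)\,\mathrm{d}t .
\]
Prices $\lambda\in\R^J_{\geq0}$ induce the edge costs $c^\lambda_e\coloneqq\tau_e+\sum_j\lambda_jg_{e,j}$.
We write $\tau(x)$, $g_j(x)$, and $c^\lambda(x)$ for the corresponding vectors in~$\R^E$.

\begin{definition}
For $\delta\geq0$, a feasible flow $x$ is a \emph{$\delta$-equilibrium} for $\lambda$ if $\ip{c^\lambda(x)}{x-x'}\leq\delta$ for every feasible flow~$x'$.
The $0$-equilibria are the Wardrop equilibria.
A flow $x$ \emph{respects} a budget $B\in\R^J_{>0}$ if $G_j(x)\leq B_j$ for all~$j$, and it does so \emph{strictly} if all inequalities are strict.
A budget is \emph{(strictly) feasible} if some feasible flow (strictly) respects it.
Prices \emph{implement} $B$ if some Wardrop equilibrium for them respects~$B$.
\end{definition}

Exact prices may be irrational, so we study the following search problem.

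\begin{definition}
The input of $\Prices(\rho)$ is an instance, a budget~$B$, a feasible flow strictly respecting~$B$, and a number $\delta>0$, all given by rational data.
The task is to find rational prices for which some $\delta$-equilibrium respects~$\rho B$.
\end{definition}

Every sufficiently accurate rational approximation of prices implementing $\rho B$ is a solution.
Hardness of $\Prices(\rho)$ therefore also applies to the numerical computation of exact implementing prices.

In an \emph{instance of degree~$d$}, all $\tau_e$ and $g_{e,j}$ are polynomials of degree at most $d$ with nonnegative coefficients.
In an \emph{$f$-instance}, each of them is a nonnegative constant or a nonnegative multiple of the fixed function~$f$.
For an $f$-instance with $\gamma(f)<\infty$, we have $\Psi_j\leq G_j\leq\gamma(f)\Psi_j$.
If $B$ is strictly feasible, minimizing the travel time potential subject to $\Psi_j(x)\leq B_j$ for all $j$ thus gives Lagrange multipliers that implement $\gamma(f)B$; see~\cite[Theorem~4.1]{GHKMW}.

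\section{Polynomial externality functions}\label{sec:poly}

We begin with the algorithm.
Fix an integer $d\geq1$.
For an instance of degree $d$ and all $x,y\in\R^E_{\geq0}$, the standard smoothness inequality states that
\begin{equation}\label{eq:smooth}
  \ip{g_j(x)}{y}\leq G_j(y)+\beta(d)\,G_j(x);
\end{equation}
see~\cite{CSS} or the proof of~\cite[Corollary~4.3]{GHKMW}.
Since $(d+1)^{-1/d}\leq2^{-1/d}\leq1-\frac1{2d}$, we also have
\begin{equation}\label{eq:threehalves}
  (d+1)(1-\beta(d))=1+d\bigl(1-(d+1)^{-1/d}\bigr)\geq\tfrac32 .
\end{equation}

A map $T$ is \emph{monotone} if $\ip{T(x)-T(y)}{x-y}\geq0$ for all $x,y$.
For an integer $m\geq1$, define
\[
  U_j\coloneqq\Psi_j+\frac{G_j-\Psi_j}{dm}.
\]
From $\Psi_j\leq G_j\leq(d+1)\Psi_j$, we obtain
\begin{equation}\label{eq:U}
  \Psi_j\leq U_j\leq G_j
  \qquad\text{and}\qquad
  U_j\geq\frac{1+1/m}{d+1}\,G_j .
\end{equation}

\begin{lemma}\label{lem:monotone}
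The map $x\mapsto U_j(x)^{2m^2}g_j(x)$ is monotone on $\R^E_{\geq0}$.
\end{lemma}
\begin{proof}
We drop the index~$j$, restrict all functions to a line segment, and denote derivatives along it by primes.
As $g=\nabla\Psi$, we have to show that $U^{2m^2}\Psi'$ is nondecreasing.

The function $\Psi$ is a sum of monomials $\psi=a\,x_e^{p+1}$ with $a\geq0$ and $0\leq p\leq d$, and $H\coloneqq G-\Psi$ is the sum of the terms~$p\psi$.
Each monomial satisfies $(p\psi')^2=p(p+1)\psi\psi''$.
The Cauchy--Schwarz inequality gives $(H')^2\leq d(d+1)\Psi\Psi''$.
Hence,
\[
  U'\Psi'=(\Psi')^2+\frac{H'\Psi'}{dm}\geq-\frac{(H')^2}{4d^2m^2}\geq-\frac{\Psi\Psi''}{2m^2}.
\]
It follows that
\[
  \bigl(U^{2m^2}\Psi'\bigr)'=U^{2m^2-1}\bigl(U\Psi''+2m^2U'\Psi'\bigr)\geq U^{2m^2-1}(U-\Psi)\Psi''\geq0 .\qedhere
\]
\end{proof}

We use the following special case of~\cite[Theorem~1.5]{AFSZ}, applied within the affine hull of the polytope.
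Let $\mathcal X$ be an explicitly given rational polytope, and let $T$ be a monotone map on $\mathcal X$ that can be evaluated in polynomial time and whose norm and Lipschitz constant are at most~$C$.
Then a point $x\in\mathcal X$ with $\ip{T(x)}{x-x'}\leq\delta'$ for all $x'\in\mathcal X$ can be found in time polynomial in the input size, $\log C$, and $\log(1/\delta')$.

\begin{theorem}\label{thm:algorithm}
Given an instance of degree~$d$, a feasible budget~$B$, and $\delta>0$, one can compute in polynomial time prices and a $\delta$-equilibrium for them that respects
\[
  (d+1)\Bigl(1-\frac{1}{5\ln|J|+20}\Bigr)B .
\]
The running time depends polynomially on $\log(1/\delta)$.
\end{theorem}
\begin{proof}
By rescaling externalities and prices, we may assume $B_j=1$ for all~$j$.
Let $y$ be a flow respecting~$B$; it is used only in the analysis.
Let $D$ be the total demand, and set
\[
  m\coloneqq\lceil\ln|J|\rceil+3,\qquad
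  \Lambda\coloneqq1+D\sum_{e}\tau_e(D),\qquad
  \lambda_j(x)\coloneqq\Lambda\,U_j(x)^{2m^2}.
\]
Let $\mathcal X$ be the polytope of multi-commodity edge flows that meet the demands and in which no commodity sends more than its demand along any edge.
By Lemma~\ref{lem:monotone}, the map $T(x)\coloneqq\tau(x)+\sum_j\lambda_j(x)g_j(x)$, applied to every commodity, is monotone on~$\mathcal X$.
It can be evaluated in polynomial time, and its norm and Lipschitz constant are at most exponential in a polynomial of the input size.
For a number $\delta'\in(0,1]$ fixed below, we compute $x\in\mathcal X$ with $\ip{T(x)}{x-x'}\leq\delta'$ for all $x'\in\mathcal X$.
We output the prices $\lambda\coloneqq\lambda(x)$.

Let $a_j\coloneqq U_j(x)^{2m^2}\ip{g_j(x)}{x-y}$.
Taking $x'=y$ gives $\Lambda\sum_ja_j\leq1+\ip{\tau(x)}{y}\leq\Lambda$.
On the other hand, Lemma~\ref{lem:monotone} and~\eqref{eq:U} give
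\[
  a_j\geq U_j(y)^{2m^2}\ip{g_j(y)}{x-y}\geq-U_j(y)^{2m^2}G_j(y)\geq-1 .
\]
Therefore $a_j\leq|J|$ for every~$j$.

Suppose that $G_j(x)>(d+1)(1-\frac1{5m})$ for some~$j$.
As $m\geq3$, inequalities~\eqref{eq:smooth} and~\eqref{eq:threehalves} imply $\ip{g_j(x)}{x-y}\geq\frac32\cdot\frac{14}{15}-1=\frac25$.
By~\eqref{eq:U},
\[
  U_j(x)\geq\Bigl(1+\frac1m\Bigr)\Bigl(1-\frac1{5m}\Bigr)\geq1+\frac{11}{15m}\geq\exp\Bigl(\frac1{2m}\Bigr).
\]
Thus $a_j\geq\frac25\exp(m)>|J|$, a contradiction.
Since $5m\leq5\ln|J|+20$, the point $x$ respects the claimed budget.

Finally, we remove all cycles from $x$ and obtain a feasible flow $\bar x\leq x$, which also respects this budget.
Let $\Phi^\lambda$ be the convex potential of~$c^\lambda$.
Then $\Phi^\lambda(\bar x)\leq\Phi^\lambda(x)\leq\min_{\mathcal X}\Phi^\lambda+\delta'$.
Let $C$ bound the second derivative of $\Phi^\lambda$ along all segments in $\mathcal X$ parametrized by $[0,1]$, for all $\lambda\in\lambda(\mathcal X)$.
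Such a bound of polynomial encoding length can be computed in advance.
For $x'\in\mathcal X$ and $t\in(0,1]$, we have
\[
  -\delta'\leq\Phi^\lambda\bigl(\bar x+t(x'-\bar x)\bigr)-\Phi^\lambda(\bar x)\leq-t\,\ip{c^\lambda(\bar x)}{\bar x-x'}+Ct^2 .
\]
With $t\coloneqq\min\{1,\delta/(1+C)\}$ and $\delta'\coloneqq t^2$, this shows that $\bar x$ is a $\delta$-equilibrium.
\end{proof}

\section{Nonseparable externality functions}\label{sec:nonsep}

This section contains the core of the reduction.
We construct an auxiliary single-commodity network in which the externality of a class depends on a weighted sum of several edge loads.

We describe series-parallel networks by \emph{expressions} built from edges with the operations $+$ (series composition) and $\min$ (parallel composition).
Every occurrence of a subexpression is a new copy of the corresponding network.
Multiplying an expression by a nonnegative number scales all its edges.
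Once edge lengths are fixed, the value of an expression is the length of a shortest path through it.
We use the same symbol for the expression, the network, and the value.

\subsection{Encoding a circuit by weights}

An instance of \PC{} has variables $1,\dots,N$ and gates of two types, each involving three distinct variables.
Every variable is the output of exactly one gate.
A solution assigns a value in $\{0,1,\bot\}$ to each variable subject to the following rules.
\begin{itemize}
  \item A NOR gate has inputs $a,a'$ and output~$u$.
  If both inputs are~$0$, the output is~$1$.
  If some input is~$1$, the output is~$0$.
  \item A PURIFY gate has input $a$ and outputs $u,u'$.
  At least one output is in $\{0,1\}$.
  If the input is in $\{0,1\}$, both outputs are equal to it.
\end{itemize}

\begin{theorem}[{\cite[Theorem~2.1]{DFHM}}]\label{thm:pc}
\PC{} is PPAD-complete.
\end{theorem}

We may assume that every variable is an input of at most one gate.
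Otherwise, we distribute it to the gates reading it through a binary tree of PURIFY gates.
Such a tree copies the values $0$ and~$1$, so every solution of the new circuit restricts to a solution of the old one.
We call $a$ an \emph{input of~$u$} if $a$ is an input of the gate with output~$u$.
Every variable then has at most two inputs and is an input of at most two variables.

Suppose that each variable $u$ carries two positive weights $W_u^+$ and~$W_u^-$.
Put
\[
  X_u\coloneqq W_u^+-W_u^-,\qquad \mu_u\coloneqq\min(W_u^+,W_u^-).
\]
The weights of different variables may have very different magnitudes, so we measure $X_u$ on a local scale~$R_u$.
Let $\Omega_{au}\coloneqq\frac14$ if $a$ is an input of~$u$, and $\Omega_{au}\coloneqq0$ otherwise.
The column sums of $\Omega$ are at most~$\frac12$.
Hence $\Pi\coloneqq(I-\Omega)^{-1}=\sum_{i\geq0}\Omega^i$ is a nonnegative rational matrix with column sums at most~$2$.
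The vector $R\coloneqq\Pi\mu$ satisfies $R=\mu+\Omega R$, and so
\begin{equation}\label{eq:R}
  R_u\geq\mu_u>0,\qquad
  4R_a\geq R_u\ \text{ if $a$ is an input of $u$},\qquad
  \sum_uR_u\leq2\sum_u\mu_u .
\end{equation}
The weights \emph{encode} the assignment that gives $u$ the value $1$ if $X_u\geq R_u/2$, the value $0$ if $X_u\leq-R_u/2$, and the value $\bot$ otherwise.

For a NOR gate, define $Y_u\coloneqq-8\max(X_a,X_{a'})$.
For a PURIFY gate, define $Y_u\coloneqq16X_a+4R_a$ and $Y_{u'}\coloneqq16X_a-4R_a$.
The \emph{error} of a variable is
\[
  \mathcal E_u\coloneqq X_u-\max\bigl(-R_u,\min(Y_u,R_u)\bigr).
\]

\begin{lemma}\label{lem:expressions}
There is an absolute constant $C_0$ with the following property.
One can compute in polynomial time expressions $S_u^+,S_u^-$, whose edges are nonnegative multiples of single weights, such that $S_u^+-S_u^-=\mathcal E_u$ for all $u$ and all choices of the weights.
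The coefficients of any one weight in all $2N$ expressions sum to at most~$C_0$.
\end{lemma}
\begin{proof}
Differences of two expressions are closed under addition and under multiplication by scalars of either sign.
They are closed under minima, and hence under maxima, because
\[
  \min(A-B,\,A'-B')=\min(A+B',\,A'+B)-(B+B').
\]
We first treat $W_a^+$, $W_a^-$, and $R_a$ as atoms.
The error $\mathcal E_u$ arises from the atoms of $u$ and of its inputs by a bounded number of such operations with bounded scalars.
This gives expressions $S_u^\pm$ of bounded size.
The atoms of a variable occur in the expressions of at most three variables, so each atom has bounded total coefficient.
Now substitute $R_a=\sum_u\Pi_{au}\min(W_u^+,W_u^-)$.
The total coefficients stay bounded since the column sums of $\Pi$ are at most~$2$.
\end{proof}

\begin{lemma}\label{lem:margin}
If the encoded assignment is not a solution, then there are a variable $u$ and a sign $\pm$ with
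\[
  W_u^\pm\leq2R_u
  \qquad\text{and}\qquad
  S_u^\mp-S_u^\pm\geq W_u^\mp/5 .
\]
\end{lemma}
\begin{proof}
Suppose first that $|\mathcal E_u|\leq R_u/2$ for all~$u$.
Then $Y_u\geq R_u$ implies that $u$ has value~$1$, and $Y_u\leq-R_u$ implies that it has value~$0$.
We check the gates using~\eqref{eq:R}.
If an input $a$ of a NOR gate has value~$1$, then $Y_u\leq-4R_a\leq-R_u$.
If both inputs have value~$0$, then $Y_u\geq4\min(R_a,R_{a'})\geq R_u$.
For a PURIFY gate, $X_a\geq0$ implies $Y_u\geq R_u$, and $X_a\leq0$ implies $Y_{u'}\leq-R_{u'}$.
Moreover, $X_a\geq R_a/2$ implies $Y_{u'}\geq R_{u'}$, and $X_a\leq-R_a/2$ implies $Y_u\leq-R_u$.
So all gates are satisfied, contrary to the assumption.

Hence $|\mathcal E_u|>R_u/2$ for some~$u$.
If $\mathcal E_u>R_u/2$, then $-R_u\leq X_u\leq\mathcal E_u+R_u$.
Therefore,
\[
  W_u^-=\mu_u+\max(0,-X_u)\leq2R_u,
  \qquad
  W_u^+=\mu_u+\max(0,X_u)\leq2R_u+\mathcal E_u\leq5\mathcal E_u ,
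\]
and the sign $-$ has the required properties.
The case $\mathcal E_u<-R_u/2$ is symmetric.
\end{proof}

\subsection{The auxiliary network}

Fix a continuous nondecreasing function $f\colon\R_{\geq0}\to\R_{\geq0}$.
The load of a class will increase in small steps, which we specify first.

\begin{definition}\label{def:ladder}
A \emph{ladder} for $f$ consists of rational numbers $\sigma>0$, $0<\theta_0<\dots<\theta_k$, and $b_0,\dots,b_k$, where $k\geq1$.
With $f_t\coloneqq f(\theta_t)$, $\Delta_0\coloneqq\theta_0$, and $\Delta_t\coloneqq\theta_t-\theta_{t-1}$, we require $f_0\geq100\sigma f_k>0$ and
\begin{align*}
  \Delta_t\leq\Delta_{t+1}&\leq(1+\sigma)\Delta_t &&\text{for }1\leq t<k,\\
  f_t&\leq(1+\sigma)f_{t-1} &&\text{for }1\leq t\leq k,\\
  (1+10\sigma)\Delta_tf_t\leq b_t&\leq(1+11\sigma)\Delta_tf_t &&\text{for }0\leq t\leq k.
\end{align*}
\end{definition}

In particular, $\sigma\leq1/100$.
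Put $b_{k+1}\coloneqq b_k$ and $\Delta_{k+1}\coloneqq\Delta_k$.
For $1\leq t\leq k$, we have
\begin{equation}\label{eq:ladder}
  b_{t+1}\leq(1+4\sigma)b_t,\qquad
  50\sigma b_t\leq\Delta_tf_0,\qquad
  b_t-\Delta_tf_{t-1}\leq12\sigma b_t .
\end{equation}
These follow from $b_{t+1}\leq(1+\sigma)^3b_t$, from $b_t\leq2\Delta_tf_k$, and from $b_t\leq(1+11\sigma)(1+\sigma)\Delta_tf_{t-1}$, respectively.

Consider a rooted tree of depth $k$ in which every inner node $v$ has $2N$ children, denoted by $vu^+$ and $vu^-$ for the variables~$u$.
Let $o$ be the root and $|z|$ the depth of a node~$z$.
We write $z'\preceq z$ if $z'$ lies in the subtree of~$z$, and $z'\prec z$ if in addition $z'\neq z$.
The set $J$ of externality classes is the set of leaves.

The network has two kinds of edges.
\begin{itemize}
  \item A \emph{constant edge}, written $aW_z$, has the constant externality $a\geq0$ for every class $j\preceq z$ and no externality for the other classes.
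  \item For every tree node $z$, there is exactly one \emph{load edge}~$e_z$.
\end{itemize}
At an inner node~$v$, we instantiate the expressions $R_u$ and $S_u^\pm$ with $W_u^\pm\coloneqq W_{vu^\pm}$; the dependence on $v$ is suppressed.
Let $\kappa\coloneqq1000\sigma$.
For a leaf~$j$, let $\nP_j$ and $\nA_j$ be constant edges with $a=0$.
For an inner node $v$ of depth $t-1$ and its children $z=vu^\pm$, define recursively
\begin{align*}
  V_z&\coloneqq\min(W_z,\,2R_u),\\
  \nK_z&\coloneqq b_tV_z+\nP_z,\\
  \nP_v&\coloneqq\sum_u\Bigl(\kappa b_t\min(S_u^+,S_u^-)+\nK_{vu^+}+\nK_{vu^-}\Bigr),\\
  \nA_v&\coloneqq\sum_u\min_{\pm}\Bigl(\kappa b_tS_u^\pm+\min\bigl(\nK_{vu^\pm},\ e_{vu^\pm}+\nA_{vu^\pm}\bigr)+\nK_{vu^\mp}\Bigr).
\end{align*}
The auxiliary network is $\nD\coloneqq e_o+\nA_o$.
Its size grows by a factor $O(N)$ per level, apart from $\operatorname{poly}(N)$ additional edges, so it has $N^{O(k)}$ edges.

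Informally, a path through the \emph{active} network $\nA_v$ selects one child from each pair.
It may exchange the constant externality $b_t$ of that child for an additional load~$\Delta_t$, and then continues in the active network of the child.
The \emph{passive} network $\nP_v$ offers the same choices without any exchange.
The alternative $2R_u$ in $V_z$ limits what a highly priced child can gain from an exchange.

For a unit flow $x$ through~$\nD$, let $\ell_j(x)$ be the externality of class $j$ on the constant edges, and define the \emph{load} of $j$ as
\[
  s_j(x)\coloneqq\sum_{z\succeq j}\Delta_{|z|}\,x_{e_z}\in[\theta_0,\theta_k].
\]
The total externality of class $j$ is $\ell_j(x)+s_j(x)f(s_j(x))$.

\begin{lemma}\label{lem:witness}
There is a path $y$ through $\nD$ such that, for all $j\in J$,
\[
  s_j(y)=\theta_0
  \qquad\text{and}\qquad
  \ell_j(y)\leq L\coloneqq(1+C_0\kappa)\sum_{t=1}^kb_t .
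\]
\end{lemma}
\begin{proof}
Take a path that uses no load edge except $e_o$ and chooses the first alternative $W_z$ in every~$V_z$.
It traverses one copy of $\nK_z$ for each $z\neq o$.
For each inner node and each~$u$, it traverses one of $S_u^+$ and~$S_u^-$.
A class $j$ is charged only by the expressions belonging to its ancestors.
By Lemma~\ref{lem:expressions}, the ancestor of depth $t-1$ contributes at most $b_t+C_0\kappa b_t$.
\end{proof}

Given weights $w\in\R^J_{>0}$ and a unit flow~$x$, put
\[
  W_z\coloneqq\sum_{j\preceq z}w_j,
  \qquad
  M_z\coloneqq\sum_{j\preceq z}w_jf(s_j(x)).
\]
The constant edge $aW_z$ has length~$aW_z$, and the load edge $e_z$ has length $\Delta_{|z|}M_z$.
We call $x$ a \emph{$w$-equilibrium} if it uses only shortest paths.
The lengths are the partial derivatives of the convex function $\sum_jw_j\bigl(\ell_j(x)+\int_0^{s_j(x)}f\bigr)$, so a $w$-equilibrium exists.
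At each inner node, the weights $W_z$ of its children encode an assignment.
We say that $w$ \emph{solves the circuit} if at least one of these assignments is a solution.

\begin{theorem}\label{thm:descent}
If $w$ does not solve the circuit, then every $w$-equilibrium $x$ has a class $j$ with $s_j(x)=\theta_k$.
\end{theorem}

\subsection{Equilibria of the auxiliary network}

To prove Theorem~\ref{thm:descent}, fix $w$ and a $w$-equilibrium~$x$, and write $s_j\coloneqq s_j(x)$.
All edge lengths are now fixed.
Let $\Gamma_z\coloneqq\nP_z-\nA_z$.
For $z\neq o$, the saving from an exchange at $z$ is
\begin{equation}\label{eq:h}
  h_z\coloneqq\nK_z-\bigl(\Delta_{|z|}M_z+\nA_z\bigr)=b_{|z|}V_z-\Delta_{|z|}M_z+\Gamma_z .
\end{equation}
For $v$ of depth $t-1$, the branch $\pm$ of the $u$th summand of $\nA_v$ has the value
\begin{equation}\label{eq:branch}
  \nK_{vu^+}+\nK_{vu^-}+\kappa b_tS_u^\pm-\max(0,h_{vu^\pm}).
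\end{equation}
We will show that the saving of the child favored by Lemma~\ref{lem:margin} is positive, and that the saving of its sibling is too small to affect the choice of the branch.
Both estimates rest on the next lemma.

\begin{lemma}\label{lem:telescope}
Let $z$ be a node of depth~$t$.
Consider a shortest path through~$\nA_z$, and let $A$ be the set of nodes $v\prec z$ whose load edge it uses.
Then
\begin{equation}\label{eq:gain}
  0\leq\Gamma_z\leq\sum_{v\in A}\bigl(b_{|v|}V_v-\Delta_{|v|}M_v\bigr).
\end{equation}
Moreover, all nonnegative numbers $\zeta_{t+1},\dots,\zeta_{k+1}$ satisfy
\begin{equation}\label{eq:telescope}
  \sum_{v\in A}\zeta_{|v|}V_v\leq4\zeta_{t+1}W_z+4\sum_{v\in A}\bigl(\zeta_{|v|+1}-\zeta_{|v|}\bigr)W_v .
\end{equation}
\end{lemma}
\begin{proof}
Inequality~\eqref{eq:gain} is trivial for leaves.
For an inner node, compare the $u$th summands of $\nP_z$ and~$\nA_z$.
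By~\eqref{eq:branch}, their difference is nonnegative and at most $\max(0,h_v)$, where $v=zu^\pm$ belongs to the branch taken by the path.
As the path is shortest, this maximum equals $h_v$ if $v\in A$ and equals $0$ otherwise.
Now~\eqref{eq:gain} follows from~\eqref{eq:h} by induction.

The set $A\cup\{z\}$ is a subtree rooted at $z$ that contains at most one node from each pair of children.
For a node $v$ of this subtree, let $A(v)$ be the set of its children in~$A$.
If $v$ is an inner node, then~\eqref{eq:R} gives
\[
  \sum_{v'\in A(v)}V_{v'}\leq2\sum_uR_u\leq4\sum_u\mu_u\leq4\Bigl(W_v-\sum_{v'\in A(v)}W_{v'}\Bigr).
\]
The inequality between the outer terms also holds if $v$ is a leaf.
Multiplying it by $\zeta_{|v|+1}$ and summing over $v\in A\cup\{z\}$ yields~\eqref{eq:telescope}.
\end{proof}

Exchanges below a node increase the length of its load edge.
The next lemma shows that this increase is small for every choice of the weights.

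\begin{lemma}\label{lem:drift}
Every node $z$ of depth $t\geq1$ satisfies $\Delta_tM_z<b_tW_z$.
\end{lemma}
\begin{proof}
Let $A$ be as in Lemma~\ref{lem:telescope}, and put $\Sigma\coloneqq\sum_{v\in A}\Delta_{|v|}M_v$.
We apply~\eqref{eq:gain}, then~\eqref{eq:telescope} with $\zeta=b$, and then~\eqref{eq:ladder} together with $M_v\geq f_0W_v$.
This gives
\[
  \Sigma\leq\sum_{v\in A}b_{|v|}V_v
  \leq4b_{t+1}W_z+16\sigma\sum_{v\in A}b_{|v|}W_v
  \leq4b_{t+1}W_z+\tfrac13\Sigma .
\]
Thus $\Sigma\leq6b_{t+1}W_z\leq6(1+4\sigma)(1+11\sigma)\Delta_tf_tW_z\leq7\Delta_tf_tW_z$.

Every path used by $x$ either avoids all edges $e_v$ with $v\prec z$ or contains a shortest path through~$\nA_z$.
The load edges of depth at most $t$ contribute at most $\theta_t$ to any~$s_j$.
Averaging over the paths of $x$ therefore gives
\begin{equation}\label{eq:excess}
  \sum_{j\preceq z}w_jf(s_j)\max(0,s_j-\theta_t)\leq\sum_{v\prec z}\Delta_{|v|}M_v\,x_{e_v}\leq7\Delta_tf_tW_z .
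\end{equation}

We claim that every $s\in[\theta_0,\theta_k]$ satisfies
\begin{equation}\label{eq:pointwise}
  (1-\sigma)f(s)\leq f_t+\sigma f(s)\,\frac{\max(0,s-\theta_t)}{\Delta_t}.
\end{equation}
This is clear for $s\leq\theta_t$.
Otherwise, $\theta_{t+i}<s\leq\theta_{t+i+1}$ for some $i\geq0$, and $i\leq(s-\theta_t)/\Delta_t$ because the steps are nondecreasing.
The claim then follows from $f_t\geq(1+\sigma)^{-(i+1)}f(s)\geq(1-(i+1)\sigma)f(s)$.

Summing~\eqref{eq:pointwise} over $j\preceq z$ with weights $w_j$ and using~\eqref{eq:excess}, we get $(1-\sigma)M_z\leq(1+7\sigma)f_tW_z$.
Hence $\Delta_tM_z\leq(1+9\sigma)\Delta_tf_tW_z<b_tW_z$.
\end{proof}

Once the entire flow has made the exchange at a node, a further exchange at one of its children saves very little.

\begin{lemma}\label{lem:saving}
Let $z$ be a node of depth $t\geq1$, and suppose that the entire flow uses the load edge of its parent.
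Then $h_z\leq160\sigma b_tW_z$.
\end{lemma}
\begin{proof}
The entire flow uses the load edges of all proper ancestors of~$z$.
So $s_j\geq\theta_{t-1}$ for all $j\preceq z$, and $M_v\geq f_{t-1}W_v$ for all $v\preceq z$.
For $t\leq r\leq k+1$, let
\[
  \zeta_r\coloneqq(1+20\sigma)b_r-\Delta_rf_{t-1}\geq0 .
\]
For $t\leq r\leq k$, inequalities~\eqref{eq:ladder} and $\Delta_{r+1}\geq\Delta_r$ imply
\[
  \zeta_r\leq b_r
  \qquad\text{and}\qquad
  \zeta_{r+1}-\zeta_r\leq(1+20\sigma)\,4\sigma b_r\leq5\sigma b_r .
\]
They also give $\zeta_t\leq32\sigma b_t$, and hence $\zeta_{t+1}\leq37\sigma b_t$.
Since $V_v\leq W_v$, every $v\prec z$ of depth $r$ satisfies
\[
  b_rV_v-\Delta_rM_v\leq\zeta_rV_v+(b_r-\zeta_r-\Delta_rf_{t-1})W_v=\zeta_rV_v-20\sigma b_rW_v .
\]
We insert this into~\eqref{eq:gain} and apply~\eqref{eq:telescope}.
Each $W_v$ with $v\in A$ then has a nonpositive coefficient, so $\Gamma_z\leq4\zeta_{t+1}W_z\leq148\sigma b_tW_z$.
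By~\eqref{eq:h} and~\eqref{eq:ladder}, we conclude that $h_z\leq(b_t-\Delta_tf_{t-1})W_z+\Gamma_z\leq160\sigma b_tW_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
We have $x_{e_o}=1$.
Let $v$ be an inner node of depth $t-1$ with $x_{e_v}=1$.
We show that some child $z$ of $v$ has $x_{e_z}=1$.

The assignment encoded at $v$ is not a solution.
Take $u$ and the sign $\pm$ from Lemma~\ref{lem:margin}, and put $z\coloneqq vu^\pm$ and $z'\coloneqq vu^\mp$.
Then $V_z=W_z$.
By~\eqref{eq:h}, Lemma~\ref{lem:drift}, and $\Gamma_z\geq0$, we get $h_z>0$.
By Lemma~\ref{lem:saving},
\[
  \kappa b_t\bigl(S_u^\mp-S_u^\pm\bigr)\geq200\sigma b_tW_{z'}>\max(0,h_{z'}).
\]
In view of~\eqref{eq:branch}, every shortest path through $\nA_v$ takes the branch $\pm$ of the $u$th summand.
As $h_z>0$, it uses $e_z$ in that branch.
The entire flow passes through~$\nA_v$, so $x_{e_z}=1$.

After $k$ steps we reach a leaf $j$ with $x_{e_z}=1$ for all $z\succeq j$, that is, with $s_j=\theta_k$.
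\end{proof}

\section{Separable externality functions}\label{sec:sep}

We now turn $\nD$ into an $f$-instance in the sense of Section~\ref{sec:model} and derive the hardness results.

\subsection{Simulating weighted loads}

There are two obstacles.
The weighted sum $s_j$ has to become the load of a single edge, which we achieve by overlaying cyclically shifted copies of~$\nD$.
We then have to stop the flow from switching between copies at their common edges, which we achieve by passing to a covering graph.

Let $q$ be a positive integer such that all $q\theta_t$ are integers, and put
\[
  Q\coloneqq q\theta_k,\qquad \bar B\coloneqq L+2b_0 .
\]

\begin{lemma}\label{lem:lift}
One can construct an $f$-instance with class set $J$ and some total demand~$D$, edge sets $F_j$ of size $qD$ for $j\in J$, and a linear map $x\mapsto\hat x$ from unit flows through $\nD$ to feasible flows, with the following properties.
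\begin{enumerate}
  \item We have $\tau_e=\sum_jg_{e,j}$ for all edges, and $g_{e,j}=f/q$ for $e\in F_j$.
  \item We have $\hat x_e=s_j(x)$ for $e\in F_j$, and $G_j(\hat x)=D\bigl(\ell_j(x)+b_0+s_j(x)f(s_j(x))\bigr)$.
  \item If $\lambda\in\R^J_{\geq0}$ and $x$ is a $w$-equilibrium for $w_j\coloneqq1+\lambda_j$, then $\hat x$ is a Wardrop equilibrium for~$\lambda$.
\end{enumerate}
The construction takes time polynomial in $N^k$, $Q$, $\bar B/(\sigma b_0)$, and the encoding length of the ladder.
\end{lemma}
\begin{proof}
\emph{Slots.}
Replace each load edge $e_z$ by a path that contains $q\Delta_{|z|}$ \emph{slots of class~$j$} for every $j\preceq z$.
A slot is a single edge.
We separate the slots from each other and from the ends of the path by constant edges without externality.
Every class has exactly $Q$ slots, which we number by the elements of~$\Z_Q$.

Contracting the slots leaves an acyclic graph.
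Number its vertices in topological order from $0$ at the source to $H$ at the sink, and call these numbers \emph{ranks}.
Both ends of a slot have the same rank.
Along a constant edge~$e$, the rank increases by an integer $\nu_e\geq1$.
We add a \emph{surcharge} of $b_0\nu_e/H$ to the externality of every class on~$e$.
Along each source--sink path, the surcharges of a class sum to~$b_0$.

\emph{Overlay.}
Take copies $\nD_0,\dots,\nD_{Q-1}$ of this network.
For each class $j$ and each $i\in\Z_Q$, identify the slots of class $j$ with number $i-r$ in~$\nD_r$, for $r=0,\dots,Q-1$, into one \emph{shared edge}, also identifying their tails and their heads.
This edge has externality $f/q$ for class $j$ and none for the other classes.
Each copy $\nD_r$ is a subgraph of the overlay and contains every shared edge exactly once.
We say that the constant edges of $\nD_r$ have \emph{type~$r$}.

\emph{Cover.}
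Let $H'\coloneqq\lceil H\bar B/(\sigma b_0)\rceil\geq H$, let $Z\coloneqq H'Q^2+1$, and let $\omega_r\coloneqq(1,r,r^2)$.
The vertices of the final graph are the pairs $(a,\xi)$ of a vertex $a$ of the overlay and a vector $\xi\in\Z_Z^3$.
For every~$\xi$, a shared edge from $a$ to $a'$ gives an edge from $(a,\xi)$ to $(a',\xi)$.
A constant edge $e$ of type $r$ from $a$ to $a'$ gives an edge from $(a,\xi)$ to $(a',\xi+\nu_e\omega_r)$.
All edges inherit their externalities, and we set $\tau_e\coloneqq\sum_jg_{e,j}$.
Let $F_j$ consist of the edges arising from shared edges of class~$j$.

For every pair $(r,\xi)$, the map $a\mapsto(a,\xi+\operatorname{rank}(a)\,\omega_r)$ embeds $\nD_r$ into the final graph.
We introduce a commodity $(r,\xi)$ with demand $1/q$ from the source to the sink of this embedded copy.
Thus $D=QZ^3/q$ and $|F_j|=QZ^3=qD$.
This proves the first property and the bound on the running time.

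\emph{Loads.}
In~$\hat x$, every commodity routes $x/q$ through its embedded copy.
Consider an edge of $F_j$ arising from the shared edge with index~$i$.
For each~$r$, it lies in the embedded copy of exactly one commodity $(r,\xi)$, where it plays the role of slot $i-r$.
Its load is therefore $1/q$ times the sum of the flows on all slots of class~$j$, which is~$s_j(x)$.
So the edges of $F_j$ contribute $D\,s_j(x)f(s_j(x))$ to $G_j(\hat x)$, and the constant edges contribute $D(\ell_j(x)+b_0)$.
This proves the second property.

\emph{Equilibria.}
We have $c_e^\lambda=\sum_jw_jg_{e,j}$.
Under~$\hat x$, the slots replacing $e_z$ have total cost $\Delta_{|z|}M_z$.
Hence the cost of a source--sink path in an embedded copy is its length in $\nD$ plus $b_0W_o$.
Each commodity thus uses only cheapest paths within its embedded copy.
By comparison with the path of Lemma~\ref{lem:witness}, their cost is at most
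\[
  (L+\theta_0f_k+b_0)W_o\leq\bar BW_o/\sigma ,
\]
where we used $\sigma\theta_0f_k\leq\theta_0f_0\leq b_0$.

Now take any path of commodity $(r,\xi)$ in the final graph.
Let $n_i$ be the sum of the numbers $\nu_e$ over its edges of type~$i$.
If $\sum_in_i>H'$, the surcharges alone cost more than $\bar BW_o/\sigma$.
Otherwise, consider the congruence $\sum_in_i\omega_i\equiv H\omega_r\pmod Z$, which holds because the path ends at the sink of the commodity.
All coordinates on both sides lie in $[0,H'Q^2]$, so it is an equality of integer vectors.
Therefore,
\[
  \sum_in_i(i-r)^2=Hr^2-2r\cdot Hr+r^2H=0 .
\]
The path uses only shared edges and edges of type~$r$, so it lies in the embedded copy of the commodity.
In neither case is it cheaper than the paths used by~$\hat x$.
This proves the third property.
\end{proof}

\subsection{PPAD-hardness}

We first state the reduction for an arbitrary ladder.

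\begin{proposition}\label{prop:reduction}
Suppose that we are given a ladder for $f$ and rational numbers $0<\theta'<\theta_k$ and $0<\chi\leq(f_k-f(\theta'))(\theta_k-\theta')$.
Let
\[
  \hat\rho\coloneqq(1-\sigma)\,\theta'f(\theta')/\bar B .
\]
For every $\rho<\hat\rho$, a \PC{} instance with $N$ variables reduces to $\Prices(\rho)$ on an $f$-instance with $(2N)^k$ classes.
The reduction takes time polynomial in the quantities of Lemma~\ref{lem:lift} and the encoding length of~$\chi$.
\end{proposition}
\begin{proof}
Take the instance of Lemma~\ref{lem:lift} with $B_j\coloneqq D\bar B$ for all $j$ and $\delta\coloneqq\sigma D\chi$.
For the path $y$ of Lemma~\ref{lem:witness}, we have $G_j(\hat y)\leq D(L+b_0+\theta_0f_0)<B_j$.
So $\hat y$ strictly respects~$B$.

Let $\lambda$ be a solution of $\Prices(\rho)$, and let $x'$ be a $\delta$-equilibrium for $\lambda$ that respects~$\rho B$.
We claim that the weights $w_j\coloneqq1+\lambda_j$ solve the circuit.
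This suffices, since we can compute and test the assignments encoded at all inner nodes.

Suppose that they do not, and let $x$ be a $w$-equilibrium.
By Theorem~\ref{thm:descent} and Lemma~\ref{lem:lift}, the flow $\hat x$ is a Wardrop equilibrium for~$\lambda$, and there is a class $j$ with $\hat x_e=\theta_k$ for all $e\in F_j$.
Adding the equilibrium inequalities of $x'$ and $\hat x$ gives
\[
  \sum_e\bigl(c_e^\lambda(x'_e)-c_e^\lambda(\hat x_e)\bigr)(x'_e-\hat x_e)\leq\delta .
\]
All summands are nonnegative.
Since $w_j\geq1$, each edge $e\in F_j$ with $x'_e\leq\theta'$ contributes at least~$\chi/q$.
Hence there are at most $q\delta/\chi=\sigma|F_j|$ such edges.
Each of the other edges of $F_j$ contributes at least $\theta'f(\theta')/q$ to $G_j(x')$.
Thus $G_j(x')\geq(1-\sigma)D\theta'f(\theta')=\hat\rho B_j>\rho B_j$, a contradiction.
\end{proof}

It remains to choose the ladder.
Since $\Delta_tf_{t-1}\leq\int_{\theta_{t-1}}^{\theta_t}f$, every ladder satisfies
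\begin{equation}\label{eq:budget}
  \bar B\leq3\theta_0f_0+(1+C_1\sigma)\int_0^{\theta_k}f(t)\,\mathrm{d}t
\end{equation}
for an absolute constant~$C_1$.

\begin{theorem}\label{thm:general}
Let $f\colon\R_{\geq0}\to\R_{\geq0}$ be continuous, nondecreasing, and not identically zero.
For every constant $1\leq\rho<\gamma(f)$, the problem $\Prices(\rho)$ is PPAD-hard on $f$-instances.
\end{theorem}
\begin{proof}
Choose $s>0$ with $sf(s)>\rho\int_0^sf$.
Let $a$ be the smallest number with $f(a)=f(s)$.
As $f$ is constant on $[a,s]$ and $\rho\geq1$, we also have $af(a)>\rho\int_0^af$; in particular, $a>0$.
By continuity, there are rational numbers $0<\theta'<a\leq\theta$ with
\[
  \theta'f(\theta')>\rho\int_0^\theta f(t)\,\mathrm{d}t .
\]
The choice of $a$ gives $f(\theta')<f(\theta)$, so a number $\chi$ as in Proposition~\ref{prop:reduction} exists for $\theta_k=\theta$.

Let $\varepsilon>0$.
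Choose a rational $\theta_0\in(0,\theta)$ with $0<\theta_0f(\theta_0)<\varepsilon$ and a positive rational $\sigma\leq\min\{\varepsilon,f(\theta_0)/(100f(\theta))\}$.
Divide $[\theta_0,\theta]$ into $k$ equal steps.
Since $f$ is positive and uniformly continuous on this interval, we have $f_t\leq(1+\sigma)f_{t-1}$ for all $t$ once $k$ is large enough.
Choosing rational numbers $b_t$ in the prescribed intervals gives a ladder.
By~\eqref{eq:budget}, we have $\hat\rho>\rho$ for sufficiently small~$\varepsilon$.

The ladder, $\theta'$, and $\chi$ depend only on $f$ and~$\rho$.
The reduction of Proposition~\ref{prop:reduction} therefore runs in time polynomial in~$N$, and Theorem~\ref{thm:pc} completes the proof.
\end{proof}

For $f(s)=s^d$, we have $\gamma(f)=d+1$, and every $f$-instance has degree~$d$.
Together with Theorem~\ref{thm:algorithm}, we obtain the following dichotomy.

\begin{corollary}\label{cor:poly}
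Fix an integer $d\geq1$ and a constant $\rho\geq1$.
On instances of degree~$d$, the problem $\Prices(\rho)$ is PPAD-hard if $\rho<d+1$ and solvable in polynomial time if $\rho\geq d+1$.
\end{corollary}

Recall that a solution always exists for $\rho\geq\rho_d$, so the hardness in the range $\rho_d\leq\rho<d+1$ is not caused by a lack of solutions.

\subsection{Factors depending on the number of externalities}

A geometric ladder shows that the logarithmic term in Theorem~\ref{thm:algorithm} is almost optimal.

\begin{theorem}\label{thm:fine}
Fix an integer $d\geq1$ and $\alpha\in(0,1)$.
Suppose that $\Prices(\rho)$ with
\[
  \rho=(d+1)\bigl(1-(\ln|J|)^{-\alpha}\bigr)
\]
can be solved in quasi-polynomial time on instances of degree $d$ with sufficiently many classes.
Then every problem in PPAD can be solved in quasi-polynomial time.
\end{theorem}
\begin{proof}
Let $f(s)\coloneqq s^d$.
For an integer $m\geq400d$, put $\sigma\coloneqq2d/m$, so that $(1+1/m)^d\leq1+\sigma$.
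Let $k$ be the largest integer with $(1+1/m)^{-dk}\geq100\sigma$.
Then $1\leq k=O(m\ln m)$, where constants may depend on~$d$.
The numbers
\[
  \theta_t\coloneqq(1+1/m)^{t-k},\qquad b_t\coloneqq(1+10\sigma)\Delta_tf_t
\]
form a ladder with $\theta_k=1$.
We take $q\coloneqq(m+1)^k$, $\theta'\coloneqq\theta_{k-1}$, and $\chi\coloneqq(f_k-f_{k-1})\Delta_k$.

By the maximality of~$k$, we have $f_0=O(1/m)$.
Hence~\eqref{eq:budget} gives $\bar B\leq\frac1{d+1}+O(1/m)$, and so
\[
  \hat\rho\geq(d+1)\bigl(1-O(1/m)\bigr).
\]
Moreover, $b_0\geq\theta_0^{d+1}\geq f_0^2\geq\sigma^2$.
The reduction of Proposition~\ref{prop:reduction} thus takes time $(Nm)^{O(k)}$.

For large~$N$, choose $m\coloneqq\lceil(\ln N)^{2/(1-\alpha)}\rceil$.
The reduction is then quasi-polynomial in~$N$.
We have $\ln|J|=k\ln(2N)=O(m\ln^2N)=O(m^{2-\alpha})$.
As $\alpha(2-\alpha)<1$, it follows that $(\ln|J|)^\alpha=o(m)$, and therefore $\rho<\hat\rho$ for all sufficiently large~$N$.
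Composing the reduction with the assumed algorithm solves \PC{} in quasi-polynomial time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

With many externalities, existence and computation of prices have different thresholds.
For polynomials of degree~$d$, prices exist from the price of anarchy onwards, but the smallest constant factor that can be reached efficiently is $d+1$, unless PPAD is tractable.
For a general function~$f$, the corresponding threshold is the largest ratio $\gamma(f)$ between total externality and potential.

Some finer questions remain open.
The relative improvement over $d+1$ is determined only up to a factor $(\log|J|)^{o(1)}$, and our algorithm guarantees the budgets for some equilibrium, not for all of them.
Our separable instances also have many commodities and many classes.
It would be interesting to know whether separable networks with a single commodity admit a smaller factor.

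\end{document}
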